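# Optimal multi-rack repair of Tamo–Barg and Reed–Solomon codes over the smallest possible fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Cai, Miao, Schwartz and Tang showed that suitable Tamo–Barg codes repair one failed rack with optimal cross-rack bandwidth. They left the case of several racks open.

We give an explicit Tamo–Barg code that optimally repairs any number of racks, with arbitrary and unequal losses, from any set of intact racks large enough to determine the data. The repair is optimal even when traffic between damaged racks is charged. Apart from small dimensions, we characterize all Tamo–Barg codes with this property and determine the minimum extension degree exactly.

With one node per rack, the results are new for Reed–Solomon codes. They give Reed–Solomon codes that meet the cooperative cut-set bound. They extend the recent exact subpacketization formula from one erasure to several. At fixed rate, they also lower the subpacketization for universal repair from exp(Ω(n² log n)) to its exact minimum, which is exp((1+o(1)) n log n).

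## 1. Setting

Let $E=\mathbb F_{q^\ell}$, $Q=|E|$, $n>k\ge1$ and $L\ge r\ge1$. Let $g\in E[X]$ have degree $L$. Let $y_1,\dots,y_n\in E$ be distinct, and suppose each $g-y_j$ has $L$ distinct roots in $E$. These roots form *rack* $j$.

The *Tamo–Barg code* [2] evaluates the polynomials
$$\sum_{a=0}^{r-1}X^af_a(g(X)),\qquad \deg f_a<k,$$
on all $n$ racks. It has length $nL$, dimension $rk$ and local distance $\delta=L-r+1$. Rack $j$ stores $L$ values of
$$c_j=\sum_{a<r}f_a(y_j)X^a\in V:=E[X]_{<r}.$$
For each $a$, the coefficients of $X^a$ form an $[n,k]$ Reed–Solomon (RS) codeword, called a *layer*. Any $k$ of the $c_j$ can be chosen freely, and they determine the rest. The case $r=L=1$ is an ordinary RS code.

**Erasures.** The *excess* of rack $j$ is
$$e_j=\max\{0,\ (\text{number of erasures in rack } j)-\delta+1\}.$$
A rack with $e_j=0$ recovers locally and is called *intact*. Otherwise it is *damaged*, and exactly $r-e_j$ of its symbols survive. In both cases the survivors determine $c_j$ modulo the $e_j$-dimensional space $Z_j\subseteq V$ of polynomials vanishing at the surviving positions.

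An *instance* consists of a set $I$ of $h\ge1$ damaged racks, their erased positions, and a set $R$ of $d\ge k$ intact *helper* racks. Write
$$J=I\cup R,\qquad s=d+h-k,\qquad e=\sum_{i\in I}e_i,\qquad \rho=n-k.$$

**Repair.** Work inside a rack is free. A message with $M$ possible values costs $\log_QM$ symbols.

* In a *centralized scheme*, each helper $j$ sends a function of $c_j$ to a centre. The centre also knows the survivors in $I$, and must recover $c_i$ for all $i\in I$. This is the model of [1].
* In a *cooperative protocol*, the racks of $J$ exchange point-to-point messages on a fixed schedule, in any number of rounds. Each rack must recover its own content. All messages are charged.

If $q$ is prime, messages may be arbitrary functions. Otherwise we require them to be $\mathbb F_q$-linear, although Proposition 1 does not need this. All our constructions are $\mathbb F_q$-linear.

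Finally, let $G_t(n)$ be the least product of $n$ pairwise coprime integers that are all at least $t$.

## 2. Best previous results

**Tamo–Barg codes.** Cai, Miao, Schwartz and Tang [1] proved the lower bound $de/(d-k+1)$ for $h=1$. They attained it for one whole rack with $d=k+r-1$. Their hypothesis is that $E=\mathbb F_q(y_1,\dots,y_n)$ and that the degree of each $y_i$ over the field generated by the others is at least $r$ and coprime to $r$.

They also treated partial erasures, and reduced centralized repair with equal excesses to RS repair. They state optimal repair of several racks as an open problem [1, Section V]. Yang, Cai and Tang [9] gave array codes with locality and optimal repair of failures within a single rack.

**RS codes, several erasures.** Tamo, Ye and Barg [3] constructed RS codes with centralized cost $dh/s$ for all $h$ and $d$ simultaneously. Their extension degree is
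$$\ell=\rho!\,p_1\cdots p_n,\qquad p_i\equiv1\pmod{\rho!}\ \text{ distinct primes}.\tag{1}$$
For $h=2$ and a single value of $d$, they replace $\rho!$ by $s(s-1)$.

**RS codes, one erasure.** In 2026, Fang, Qiu, Xia and Fu [4] and Li [5] determined the minimum degree in wide parameter ranges, using cross-ratio fields. Li also treated nonlinear repair. We use the following result only for the lower bounds in Theorem C.

> **Theorem FQXF** [4]. Let $q$ be a prime power, $3\le k<d<n$, $d(d+2)\ge4(n+1)$ and $t=d-k+1$. The least $\ell$ for which some $[n,k]$ RS code over $\mathbb F_{q^\ell}$ has $\mathbb F_q$-linear repair of every coordinate from every $d$ helpers at cost $d/t$ is $tG_t(n)$.

**Cooperative repair.** The cooperative bound for whole-node failures [12, 6] is attained by MDS array codes [6, 7, 8]. I know of no earlier RS codes shown to attain it with $h\ge2$ and $d>k\ge3$.

## 3. New results

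The following bounds extend the known cut-set bounds [10, 11, 12, 6, 1] to unequal excesses.

**Proposition 1.**

(a) Every cooperative protocol costs at least $e(d+h-1)/s$. If equality holds and $d>k$, then no helper receives anything.

(b) If $h\le k$, every centralized scheme costs at least $de/s$. If equality holds and $h<k$, then every helper sends exactly $e/s$ symbols.

We call a scheme or protocol *optimal* if it attains its bound. For $h>k$ the centralized problem is trivial: the centre must learn the whole codeword, so it completes its survivors to an information set.

Call a cooperative protocol *uniform* if every rack of $J$ sends at most $e_i/s$ symbols in total to each other rack $i$. Such a protocol is optimal. Its helpers receive nothing, so a centre can simulate it from their messages. **A uniform protocol therefore attains both bounds at once.**

For $S\subseteq[n]$ with $|S|\ge3$, let $T(S)$ be the field generated over $\mathbb F_q$ by the cross-ratios of the points $y_j$, $j\in S$.

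In the theorems below, $\varepsilon$ is an integer with $1\le\varepsilon\le r$. In Theorems A and B, $\varepsilon=1$ covers all instances and $\varepsilon=r$ covers whole-rack failures.

**Theorem A (single-rack optimality implies multi-rack optimality).** Take any Tamo–Barg code with $k\ge3$, and any set $J$ of $k+s$ racks with $s\ge2$. The following are equivalent.

1. For each $i\in J$, some erasure of excess $\varepsilon$ in rack $i$ has an optimal centralized scheme with helpers $J\setminus\{i\}$.
2. $[T(J):T(J\setminus\{i\})]\ge s$ for all $i\in J$, and $s$ divides $\varepsilon[E:T(J)]$.
3. Every instance with $I\cup R=J$ whose excesses are multiples of $\varepsilon$ has a uniform protocol.

**Theorem B (universal repair over the smallest field).** Let $\rho\ge2$ and $L\mid q-1$. Put $D=\operatorname{lcm}(1,\dots,\rho)$ and
$$\ell^*=\frac{D}{\gcd(D,\varepsilon)}\,G_\rho(n).$$
There is an explicit Tamo–Barg code over $\mathbb F_{q^{\ell^*}}$ in which every instance whose excesses are multiples of $\varepsilon$ has a uniform protocol.

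Conversely, let $k\ge3$. Suppose a Tamo–Barg code over $\mathbb F_{q^\ell}$, with any polynomial $g$, repairs all instances with $h=1$ and $e=\varepsilon$ optimally, in either model. Then $\ell\ge\ell^*$.

**Theorem C (fixed numbers of failures and helpers).** Let $k<d\le n-h$, $d(d+2)\ge4(n+1)$ and $L\mid q-1$. Consider all instances with $d$ helpers and $h$ damaged racks, each of excess $\varepsilon$.

(a) If $k\ge h+2$, the least $\ell$ for which some Tamo–Barg code has optimal centralized schemes for all these instances is
$$\frac{s}{\gcd(s,h\varepsilon)}\;G_{\lceil s/h\rceil}(n).$$

(b) If $k\ge3$, the least $\ell$ for which some Tamo–Barg code has uniform protocols for all these instances is
$$\frac{s}{\gcd(s,\varepsilon)}\;G_{d-k+1}(n).$$

The constructions need neither the lower bounds on $k$ nor the condition on $d(d+2)$.

**Comparison with earlier work.** Theorem B solves the open problem of [1], for all $h$ and $d$ simultaneously and with unequal losses.

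For RS codes it replaces (1) by $\operatorname{lcm}(1,\dots,\rho)\,G_\rho(n)$, in the stronger cooperative model. For $k\ge3$ this value is exactly optimal. The number $G_\rho(n)$ lies between the product of the first $n$ primes and the $n$-th power of the $2n$-th prime, and $D=e^{O(\rho)}$. Hence $\log\ell^*=(1+o(1))n\log n$, uniformly in $\rho$. In contrast, (1) exceeds $(\rho!)^{n+1}$, whose logarithm is $\Theta(n^2\log n)$ at any fixed rate below 1.

Theorem C extends Theorem FQXF, which is the case $h=r=L=1$.

## 4. Preliminaries

### Proof of Proposition 1

(a) Let $B\subseteq J$ have size $k$. There are $Q^{\sum_{i\in B}e_i}$ codewords with $c_i\in Z_i$ for all $i\in B$. They have the same survivors in $B$ but different contents there. So the messages entering $B$ from outside cost at least $\sum_{i\in B}e_i$.

Choose $B$ uniformly at random. A given rack lies in $B$ with probability $k/|J|$. A given directed link enters $B$ with probability $ks/(|J|(|J|-1))$. Averaging shows that the total cost is at least $e(|J|-1)/s$.

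At equality, the inequality for every $B$ is tight. If $d>k$, each link into a helper enters some $k$-set $B\subseteq R$. That link therefore carries nothing.

(b) Here $s\le d$. Let $A\subseteq R$ have size $s$, so that $|J\setminus A|=k$. There are $Q^e$ codewords with $c_i\in Z_i$ on $I$ and $c_j=0$ on $R\setminus A$. Only the messages from $A$ can distinguish them, so these messages cost at least $e$. Averaging over $A$ gives $de/s$.

At equality, every $s$-set of helpers sends exactly $e$ symbols. If $h<k$ then $s<d$, and this forces all helpers to send the same amount. ∎

### Parity checks

Put $\nu(x)=(1,x,\dots,x^{s-1})$ and $\nu(\infty)=(0,\dots,0,1)$. Any $s$ distinct points give linearly independent vectors.

Let $(x_j)$ be the image of $(y_j)$ under a Möbius map $y\mapsto(ay+b)/(a'y+b')$ over $E$. After multiplying each $c_j$ by a fixed nonzero scalar, the restrictions of codewords to $J$ are exactly the solutions in $V^J$ of
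$$\sum_{j\in J}c_j\,\nu(x_j)=0.\tag{2}$$
For $x_j=y_j$ this is the usual RS parity check. The general case follows because $\nu(x_j)$ is proportional to $\big((ay_j+b)^m(a'y_j+b')^{s-1-m}\big)_{0\le m<s}$, which is a fixed invertible linear image of $\nu(y_j)$. The rescaling is local and preserves each $Z_j$, so we suppress it.

### Cross-ratio fields

We use three elementary facts, as in [4, 5]. Coordinates are *normalized in $S$* if three members of $S$ are sent to $0,1,\infty$.

* **(F1)** In such coordinates, $T(S)$ is generated over $\mathbb F_q$ by the finite $x_j$ with $j\in S$. Indeed, each remaining $x_j$ is a cross-ratio, and cross-ratios are Möbius invariant.
* **(F2)** If $|S\cap S'|\ge3$, then $T(S\cup S')$ is the compositum $T(S)T(S')$. To see this, normalize in $S\cap S'$.
* **(F3)** In a finite field, the index of a compositum of subfields is the gcd of their indices.

## 5. The repair schemes

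Fix an instance. A *frame* consists of coordinates $x_j$ as in (2), finite on $I$, together with a field $\mathbb F_q\subseteq F\subseteq E$ containing all finite $x_j$ with $j\in J$.

For $i\in I$, let $F_i$ be generated over $\mathbb F_q$ by the finite $x_j$ with $j\in J\setminus\{i\}$. Put $t_i=[F_i(x_i):F_i]$, and let $\sigma_i$ generate $\operatorname{Gal}(F/F_i)$, with $\sigma_i(\infty)=\infty$. Then:

* the $\sigma_i$ commute;
* $\sigma_i$ fixes $x_j$ for every $j\in J\setminus\{i\}$;
* the orbit of $x_i$ under $\sigma_i$ has length $t_i$.

An *$F$-word* is a solution of (2) in $F^J$. Expanding in an $F$-basis of $E$ splits each layer into $[E:F]$ separate $F$-words.

Both schemes rest on one observation. Applying a power of $\sigma_i$ to the parity check of an $F$-word moves the point $x_i$ and no other point.

### 5.1 Cooperative repair

The next lemma is a Galois analogue of Ye's scheme for array codes [7]. The use of $s$ copies and the two-round structure come from that scheme.

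**Lemma 2.** Let $U\subseteq I$ be nonempty and put $t=s-|U|+1$. Suppose $t_i\ge t$ for all $i\in U$. Take $s$ $F$-words, and suppose every rack in $J\setminus U$ knows its own coordinates of them. Then the racks in $U$ can recover their coordinates using one element of $F$ on each link $j\to i$, where $i\in U$ and $j\in J\setminus\{i\}$.

*Proof.* Name the $s$ words $a^1,\dots,a^{t-1}$ and $b^i$ for $i\in U$. For $i\in U$ and $j\ne i$, define
$$m_j^i=b_j^i+\sum_{w=1}^{t-1}\sigma_i^w(a_j^w).$$
Apply $\sigma_i^w$ to the parity check of $a^w$, sum over $w$, and add the parity check of $b^i$. This gives
$$\sum_{j\ne i}m_j^i\,\nu(x_j)+b_i^i\,\nu(x_i)+\sum_{w=1}^{t-1}\sigma_i^w(a_i^w)\,\nu(\sigma_i^wx_i)=0.\tag{3}$$

*Round 1.* Each $j\in J\setminus U$ sends $m_j^i$ to each $i\in U$. Rack $i$ is left with $(|U|-1)+t=s$ unknown coefficients in (3). They belong to the points $x_j$ for $j\in U\setminus\{i\}$, and $\sigma_i^wx_i$ for $0\le w<t$.

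These $s$ points are distinct, because $t\le t_i$ and because $\sigma_i^wx_i=x_j$ would imply $x_i=x_j$. So rack $i$ can solve (3). It learns $b_i^i$, every $a_i^w$, and $m_j^i$ for every $j\in U\setminus\{i\}$.

*Round 2.* Each $i\in U$ sends $m_j^i$ to each $j\in U\setminus\{i\}$. Rack $j$ already knows every $a_j^w$, so it obtains $b_j^i$. ∎

To handle unequal excesses, we repair the layers from the top down and let finished racks act as senders.

**Proposition 3.** Suppose all excesses are multiples of $\varepsilon$. Suppose some frame satisfies $s\mid\varepsilon[E:F]$ and $t_i\ge s$ for all $i\in I$. Then the instance has a uniform protocol. If all excesses in $I$ equal $\varepsilon$, the condition $t_i\ge s$ can be weakened to $t_i\ge d-k+1$.

*Proof.* A damaged rack $i$ recovers $c_i$ once it knows the $e_i$ highest coefficients of $c_i$. What remains is a polynomial of degree less than $r-e_i$, and the rack knows $r-e_i$ of its values.

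Proceed in stages $u=1,\dots,\max_ie_i/\varepsilon$. Stage $u$ treats the $u$-th group of $\varepsilon$ layers, counted from the highest degree, and delivers it to
$$U_u=\{i\in I:e_i\ge u\varepsilon\}.$$
By induction, every rack of $J\setminus U_u$ already knows its $e_j$ highest coefficients, and hence its whole content.

The $\varepsilon$ layers consist of $\varepsilon[E:F]$ $F$-words. Divide these into blocks of $s$ and apply Lemma 2 to each block with $U=U_u$. Each link into a rack of $U_u$ carries $\varepsilon[E:F]/s$ elements of $F$, which is $\varepsilon/s$ symbols of $E$. No other link is used.

Rack $i$ lies in $U_u$ for exactly $e_i/\varepsilon$ stages. So each link into it carries $e_i/s$ symbols in total.

If all excesses equal $\varepsilon$, there is a single stage, with $U=I$ and $t=d-k+1$. ∎

**Remark.** The single-rack codes of [1] satisfy Proposition 3 with $x_j=y_j$, $F=E$ and $s=\varepsilon=r$. Without modification, they therefore repair any $h\le r$ whole racks from any $k+r-h$ helpers by a uniform protocol.

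For partial erasures some divisibility condition is unavoidable, although the last corollary of [1] states none. When $h=e=1$, $s=r$ and $k\ge2$, Proposition 1(b) forces $Q$ to be an $r$-th power.

### 5.2 Centralized repair with smaller degrees

**Proposition 4.** Let $d>k$, and let all excesses in $I$ equal $\varepsilon$. Suppose some frame satisfies $s\mid h\varepsilon[E:F]$ and $t_i\ge\lceil s/h\rceil$ for all $i\in I$. Then there is a centralized scheme in which each helper sends $h\varepsilon/s$ symbols.

*Proof.* Write $\gamma=\gcd(s,h)$, $s=\gamma s'$ and $h=\gamma h'$. Then $s'>h'$ and $s'\mid\varepsilon[E:F]$. The centre needs only the $\varepsilon$ highest layers. So it suffices to repair $s'$ $F$-words $a^0,\dots,a^{s'-1}$ using $h'$ elements of $F$ from each helper.

*The messages.* Split $I$ into groups $I_0,\dots,I_{h'-1}$ of size $\gamma$. For $m=uh'+b\ge0$ with $0\le b<h'$, put
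$$P_m=\{\sigma_i^ux_i:i\in I_b\},\qquad \pi_m=\prod_{i\in I_b}\sigma_i^u.$$
For $0\le w<s'$, let $\tau_w=\pi_w\pi_{w+1}\cdots\pi_{w+h'-1}$. Each group occurs exactly once in this product. So $\tau_w$ fixes the helper points and maps $\{x_i:i\in I\}$ onto $P_w\cup\dots\cup P_{w+h'-1}$.

Choose $z_0,\dots,z_{s'-1}\in F^{h'}$ such that any $h'$ of them are independent. Vandermonde vectors will do, since $|F|\ge|J|-1\ge s$. Helper $j$ sends
$$\sum_w\tau_w(a_j^w)\,z_w\in F^{h'}.$$

These maps are $\mathbb F_q$-linear, so it suffices to show that zero messages force all $a_i^w$ with $i\in I$ to vanish. Apply $\tau_w$ to the parity check of $a^w$, tensor with $z_w$, and sum over $w$. If all messages vanish, we obtain
$$\sum_w\sum_{i\in I}\tau_w(a_i^w)\;z_w\otimes\nu(\tau_wx_i)=0.$$
This is a relation among $s'h=h's$ vectors in the $h's$-dimensional space $F^{h'}\otimes F^s$. It remains to prove that their span $\Sigma$ is the whole space.

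*The span.* Let
$$W_m=\operatorname{span}\{z_w:\ 0\le w<s',\ m-h'<w\le m\}.$$
By construction, $W_m\otimes\nu(x)\subseteq\Sigma$ for every $x\in P_m$.

Fix $0\le b<h'$. Since $s'>h'$, the lists $z_0,\dots,z_b$ and $z_{s'-h'+b},\dots,z_{s'-1}$ have disjoint index sets. Together they have $h'+1$ members, so they satisfy a linear relation with all coefficients nonzero. This gives a vector
$$v_b\in\operatorname{span}(z_0,\dots,z_b)\cap\operatorname{span}(z_{s'-h'+b},\dots,z_{s'-1})$$
whose expansion in $z_0,\dots,z_b$ involves $z_b$. By triangularity, $v_0,\dots,v_{h'-1}$ is a basis of $F^{h'}$.

We have $v_b\in W_m$ whenever $b\le m\le b+s'-1$:

* if $m<h'-1$, then $W_m$ contains the first list;
* if $h'-1\le m\le s'-1$, then $W_m=F^{h'}$;
* if $m\ge s'$, then $W_m$ contains the second list.

Thus $v_b\otimes\nu(x)\in\Sigma$ for all $x\in P_b\cup\dots\cup P_{b+s'-1}$.

This union consists of $\gamma s'=s$ distinct points. For each $i$ it uses at most $\lceil s'/h'\rceil\le t_i$ consecutive powers of $\sigma_i$. For $i\ne j$, the points $\sigma_i^ux_i$ and $\sigma_j^{u'}x_j$ differ, because they are the images of $x_i\ne x_j$ under the single automorphism $\sigma_i^u\sigma_j^{u'}$.

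Hence $v_b\otimes F^s\subseteq\Sigma$ for every $b$, and $\Sigma$ is the whole space. ∎

## 6. What optimality forces

For one erasure in an RS code, the conclusions of the next lemma are due to [4, 5], building on [3]. The observation that nonlinear optimal schemes yield subgroups is Li's [5]. We extend these arguments to several racks, to surviving symbols, and to recovery up to a list. The list version is what handles cooperative protocols.

**Lemma 5.** Take an instance with $s\ge2$ and $k\ge h+2$. Let $M,\Lambda\ge1$ satisfy $\Lambda M^s=Q^e$. Suppose each helper $j$ sends a message $\varphi_j(c_j)$ with at most $M$ values. Suppose the messages and the survivors in $I$ always leave at most $\Lambda$ possibilities for $c_I=(c_i)_{i\in I}$. Then:

(a) $M$ is an integer power of $|T(R)|$.

(b) For each $i\in I$, we have $Q^{e_i}\le\Lambda M^{[T(R\cup\{i\}):T(R)]}$.

*Proof.* Use (2) in coordinates normalized in $R$. Put $\kappa=d-s=k-h\ge2$ and
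$$N_j=\{z\in V:\varphi_j(z)=\varphi_j(0)\}.$$

*Step 1: given $c_I$, any $\kappa$ messages determine the others.* Let $c$ be a uniformly random codeword, let $Y_j=\varphi_j(c_j)$, and let $W$ denote the survivors in $I$. Write $H$ for entropy.

Let $A\subseteq R$ have size $s$. Then $H(c_I\mid W,c_{R\setminus A})=e\log Q$. Conditioning also on $Y_A$ lowers this to at most $\log\Lambda$. Hence $H(Y_A)\ge s\log M$. So every $Y_j$ is uniform on exactly $M$ values, and $|N_j|=|V|/M$.

Since $W$ is a function of $c_I$,
$$H(Y_R\mid c_I)=H(Y_R\mid W)-H(c_I\mid W)+H(c_I\mid Y_R,W)\le d\log M-e\log Q+\log\Lambda=\kappa\log M.$$
For any $\kappa$-set $B\subseteq R$, the $k$ racks of $I\cup B$ are independent, so $H(Y_B\mid c_I)=\kappa\log M$. Therefore $c_I$ and $Y_B$ determine $Y_R$. Comparing with the zero codeword gives:

> (∗) If $c_I=0$ and $c_j\in N_j$ for $\kappa$ of the helpers $j$, then $c_j\in N_j$ for all $j\in R$.

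*Step 2: the $N_j$ are proportional subspaces.* For $S\subseteq R$ of size $s+1$, let $w^S\in E^J$ be a solution of (2) with support exactly $S$. It is unique up to scale, and by (F1) it can be chosen over $T(R)$.

Let $a,b\in S$ and $z\in N_a$. Apply (∗) to the codeword $z\,w^S/w_a^S$, using the $\kappa$ helpers $(R\setminus S)\cup\{a\}$. This gives $(w_b^S/w_a^S)N_a\subseteq N_b$. The two sets have equal size, so
$$N_b=(w_b^S/w_a^S)\,N_a.\tag{4}$$

Now fix $b\in R$ and $z,z'\in N_b$. Choose a $\kappa$-set $B\subseteq R\setminus\{b\}$ and distinct $a,a'\in B$. Take the codeword supported in $(R\setminus B)\cup\{a\}$ with value $z$ at $b$. By (4), its value at $a$ lies in $N_a$. Do the same with $a'$ and $z'$.

The sum of these two codewords has its value in $N_j$ at every $j\in B$. By (∗), $z+z'\in N_b$. So $N_b$ is an additive group. It is an $\mathbb F_q$-subspace, because either $q$ is prime or $\varphi_b$ is linear.

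*Step 3: cross-ratios preserve the $N_j$.* The set $K=\{\lambda\in E:\lambda N_j\subseteq N_j\}$ is a subring of $E$ containing $\mathbb F_q$, so it is a field. By (4), it does not depend on $j$.

Let $a,b,u,u'$ be distinct helpers. Since $3\le s+1\le d-1$, we can choose $S$ containing $a,b,u$ but not $u'$. Let $S'=(S\setminus\{u\})\cup\{u'\}$. By (4), $K$ contains
$$\frac{w_b^S/w_a^S}{w_b^{S'}/w_a^{S'}}=\frac{(y_b-y_{u'})(y_a-y_u)}{(y_a-y_{u'})(y_b-y_u)}.$$
To verify this identity, note that the left side is unchanged by rescaling the racks. In the original scaling, $w^S$ is proportional to the evaluation of $\prod_{m\in J\setminus S}(Y-y_m)$.

Thus $T(R)\subseteq K$. So $V/N_j$ is a $T(R)$-vector space of size $M$, which proves (a). Since $w^S$ is defined over $T(R)$, equation (4) now shows that all the $N_j$ equal one space $N$.

*Step 4: the degree bound.* Fix $i\in I$ and let $t=[T(R\cup\{i\}):T(R)]$. By (F1), $t$ is the degree of $x_i$ over $T(R)$. Put
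$$Z'=\{z\in Z_i:\ x_i^mz\in N\text{ for }0\le m<t\}.$$
This is the kernel of an additive map $Z_i\to(V/N)^t$, so $|Z'|\ge Q^{e_i}/M^t$.

Let $z\in Z'$. Since $N$ is a $T(R)$-space, $x_i^mz\in N$ for all $m\ge0$. Fix an $s$-set $A\subseteq R$ and solve
$$\sum_{j\in A}c_j\nu(x_j)=-z\,\nu(x_i).$$
The coefficient matrix is invertible over $T(R)$, so every $c_j$ lies in $N$. Set $c_i=z$ and set the remaining coordinates in $J$ to zero.

The resulting codeword has the same messages and the same survivors in $I$ as the zero codeword. Distinct $z$ give distinct $c_I$. Hence $|Z'|\le\Lambda$, which proves (b). ∎

## 7. Proofs of the theorems

### Proof of Theorem A

(1)⇒(2). By Proposition 1(b), Lemma 5 applies with $I=\{i\}$, $\Lambda=1$ and $M=Q^{\varepsilon/s}$. Part (b) gives $[T(J):T(J\setminus\{i\})]\ge s$. Part (a) gives $s\mid\varepsilon[E:T(J\setminus\{i\})]$.

Since $|J|\ge5$, (F2) shows that $T(J)$ is the compositum of any two of the fields $T(J\setminus\{i\})$. By (F3), $s\mid\varepsilon[E:T(J)]$.

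(2)⇒(3). We have $|R|\ge k\ge3$. Normalize in $R$ and take $F=T(J)$. By (F1), $t_i=[T(J):T(J\setminus\{i\})]\ge s$. Now apply Proposition 3.

(3)⇒(1). Take $h=1$. ∎

### The explicit codes

Let $t\ge2$ and $\mu\ge1$. Following the coprime-degree idea of [3, 4, 5], choose pairwise coprime integers $a_1,\dots,a_n\ge t$ with product $G_t(n)$. Let $\alpha_j$ be a primitive element of $\mathbb F_{q^{a_j}}$. Put
$$g=X^L,\qquad y_j=\alpha_j^L,\qquad F=\mathbb F_{q^{G_t(n)}},\qquad [E:F]=\mu.$$
Since $L\mid q-1$, each $g-y_j$ has $L$ distinct roots in $F$.

The multiplicative order of $y_j$ is $(q^{a_j}-1)/L>q^{a_j-1}$. So $y_j$ has degree exactly $a_j$ over $\mathbb F_q$, and in particular the $y_j$ are distinct. By coprimality, $y_j$ still has degree $a_j$ over the field generated by any set of the other points.

This defines a Tamo–Barg code $\mathcal C(t,\mu)$ with $\ell=\mu\,G_t(n)$. For every instance, the coordinates $x_j=y_j$ and the field $F$ form a frame with $[E:F]=\mu$ and all $t_i\ge t$.

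### Proof of Theorem B

Take $\mathcal C(\rho,\mu)$ with $\mu=D/\gcd(D,\varepsilon)$. Every instance has $s\le\rho$, so $s\mid D\mid\varepsilon\mu$ and $t_i\ge s$. Proposition 3 gives the uniform protocols.

For the converse, consider an optimal cooperative protocol with $h=1$ and $d>k$. By Proposition 1(a) its helpers receive nothing, so it is an optimal centralized scheme. In either model, therefore, condition (1) of Theorem A holds for every $J$ with $|J|\ge k+2$. Put $T=T([n])$.

Fix $2\le s\le\rho$. Every four racks lie in some set $J$ of size $k+s$, so $T$ is the compositum of the fields $T(J)$ over these sets. By Theorem A and (F3), $s\mid\varepsilon[E:T]$. This holds for every such $s$, so $D/\gcd(D,\varepsilon)$ divides $[E:T]$.

Next take $J=[n]$ and argue as in [4, 5]. The $n$ indices $[T:T([n]\setminus\{i\})]$ are at least $\rho$ by Theorem A. They are pairwise coprime by (F2) and (F3), and each divides $[T:\mathbb F_q]$. Hence $[T:\mathbb F_q]\ge G_\rho(n)$.

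Multiplying the two bounds gives $\ell\ge\ell^*$. ∎

### Proof of Theorem C

Put $(t,\eta)=(\lceil s/h\rceil,\,h\varepsilon)$ in case (a), and $(t,\eta)=(d-k+1,\,\varepsilon)$ in case (b). In both cases $2\le t\le d-k+1$.

For the upper bound, take $\mathcal C(t,\,s/\gcd(s,\eta))$. Apply Proposition 4 in case (a) and Proposition 3 in case (b).

For the lower bound, we first show that every $d$-set $R$ and every $i\notin R$ satisfy
$$[T(R\cup\{i\}):T(R)]\ge t\qquad\text{and}\qquad s\mid\eta\,[E:T(R)].\tag{5}$$
Choose an $h$-set $I$ that contains $i$ and is disjoint from $R$.

*Case (a).* By Proposition 1(b), Lemma 5 applies with $\Lambda=1$ and $M=Q^{h\varepsilon/s}$. Its two conclusions give (5).

*Case (b).* Helpers receive nothing. So everything helper $j$ sends to rack $i$ is a function of $c_j$, with at most $M=Q^{\varepsilon/s}$ values. The messages to $i$ from the other damaged racks take at most $\Lambda=M^{h-1}$ values in total. Hence the helper messages to $i$ and the survivors of $i$ leave at most $\Lambda$ possibilities for $c_i$.

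Since $\Lambda M^{d-k+1}=Q^\varepsilon$, Lemma 5 applies to the single-rack instance $(\{i\},R)$. Its two conclusions again give (5).

Now put $T=T([n])$. Since $d\ge4$, the field $T$ is the compositum of the fields $T(R)$. By (5) and (F3), $s/\gcd(s,\eta)$ divides $[E:T]$. It remains to show that $[T:\mathbb F_q]\ge G_t(n)$.

Normalize in $[n]$, so that all $x_j\in T\cup\{\infty\}$. Let $E'$ be the degree-$t$ extension of $T$, and choose $\theta\in E'\setminus T$. The points $1/(x_j-\theta)$ are distinct elements of $E'$ with the same cross-ratios as the $y_j$. Consider the RS code over $E'$ on these points, of dimension $k'=d+1-t$. Note that $3\le k'<d$.

Take any coordinate $i$ and any set $R$ of $d$ helpers. Normalize in $R$ and put $F=T(R\cup\{i\})$. Then $t\mid[E':F]$, and $t_i\ge t$ by (5). Proposition 3 gives $\mathbb F_q$-linear repair at cost $d/t$.

Theorem FQXF therefore applies to this RS code. It yields $t\,[T:\mathbb F_q]=[E':\mathbb F_q]\ge t\,G_t(n)$, as required. ∎

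## 8. Scope

As in [1], the code dimension is a multiple of $r$. We require at least $k$ intact helper racks. The lower bounds on $\ell$ need $k\ge3$, and Theorem C(a) needs $k\ge h+2$. Theorem C(b) determines the minimum for uniform protocols only, whereas the lower bound in Theorem B covers all protocols. The fields are very large, and the converses show that exact optimality makes this unavoidable for Tamo–Barg and RS codes.

## References

[1] H. Cai, Y. Miao, M. Schwartz, X. Tang, Repairing schemes for Tamo-Barg codes, *IEEE Trans. Inf. Theory* 71(1), 2025. arXiv:2312.12803.

[2] I. Tamo, A. Barg, A family of optimal locally recoverable codes, *IEEE Trans. Inf. Theory* 60(8), 2014.

[3] I. Tamo, M. Ye, A. Barg, The repair problem for Reed-Solomon codes: optimal repair of single and multiple erasures with almost optimal node size, *IEEE Trans. Inf. Theory* 65(5), 2019. arXiv:1805.01883. See also M. Ye, A. Barg, arXiv:1710.07216.

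[4] W. Fang, J. Qiu, S.-T. Xia, F.-W. Fu, The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound, arXiv:2610.37522.

[5] Y. Li, Minimum extension degrees for Reed–Solomon codes: exact values and a quadratic transition, arXiv:2610.34377.

[6] M. Ye, A. Barg, Cooperative repair: constructions of optimal MDS codes for all admissible parameters, arXiv:1801.09665.

[7] M. Ye, New constructions of cooperative MSR codes: reducing node size to exp(O(n)), arXiv:1911.12525.

[8] Z. Zhang, G. Li, S. Hu, Constructing $(h,d)$ cooperative MSR codes with sub-packetization $(d-k+h)(d-k+1)^{\lceil n/2\rceil}$, arXiv:2405.02923.

[9] Y. Yang, H. Cai, X. Tang, Construction of locally repairable array codes with optimal repair bandwidth under the rack-aware storage model, arXiv:2401.15308.

[10] A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, K. Ramchandran, Network coding for distributed storage systems, *IEEE Trans. Inf. Theory* 56(9), 2010.

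[11] V. R. Cadambe, S. A. Jafar, H. Maleki, K. Ramchandran, C. Suh, Asymptotic interference alignment for optimal repair of MDS codes in distributed storage, *IEEE Trans. Inf. Theory* 59(5), 2013.

[12] K. W. Shum, Y. Hu, Cooperative regenerating codes, *IEEE Trans. Inf. Theory* 59(11), 2013.
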